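\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Add}{{\mathrm{Add}}}
\newcommand{\Op}{{\mathrm{Op}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}

\begin{center}
{\LARGE On thresholds of monotone first order properties of random graphs\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
\label{intro}

Let $G(n,p)$ be the random graph on $V_n=\{1,\ldots,n\}$ in which pairs of vertices are joined independently with probability $p$. We consider first order sentences in the language with adjacency $\sim$ and equality. The random graph obeys the {\it convergence law} if ${\sf P}(G(n,p)\models\varphi)$ has a limit for every such sentence $\varphi$, and the {\it zero-one law} if all these limits are $0$ or $1$. An event holds {\it a.a.s.} if its probability tends to $1$.

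Shelah and Spencer~\cite{SS} proved the zero-one law for $p=n^{-\alpha+o(1)}$ with irrational $\alpha\in(0,1)$. At rational exponents even the convergence law can fail~\cite{SS,LS,Strange}. The {\it spectrum} of $\varphi$ consists of the $\alpha\in(0,1)$ for which $\varphi$ violates the zero-one law at some $p=n^{-\alpha+o(1)}$. Spencer~\cite{Sp_inf} found a sentence with an infinite spectrum. Zhukovskii~\cite{Zh} showed that quantifier depth $5$ suffices for this, and Yarovikov and Zhukovskii~\cite{YZ} showed that depth $4$ does not. Spencer and Tardos~\cite{ST} studied how intricately the limit probability can depend on $\alpha$.

These constructions rely on negation. They require that a vertex be joined to {\it exactly} a prescribed set, or that some configuration have {\it no} extension. The properties that motivated the theory of thresholds are instead {\it increasing}, that is, preserved by adding edges. For an increasing $\varphi$, put
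$$
 p_\varphi(n)=\inf\{p:\ {\sf P}(G(n,p)\models\varphi)\geq 1/2\}.
$$
This is a threshold function~\cite{BT}. The threshold is {\it sharp} if, for every $\eta>0$, the sentence is a.a.s. false at $(1-\eta)p_\varphi$ and a.a.s. true at $(1+\eta)p_\varphi$.

By the Shelah--Spencer theorem, the spectrum of an increasing sentence has at most one point, and this point is rational. So monotonicity removes all irregular dependence on $\alpha$. What remains is the position of the threshold inside the window $n^{-\alpha+o(1)}$. In the classical examples it is very regular. Subgraph containment has a threshold $n^{-\alpha}$, and extension statements have thresholds $n^{-\alpha}(\ln n)^{\beta}$~\cite{Sp_ext}.

Friedgut's theorem~\cite{Fr} shows that a threshold of order $n^{-\alpha}(\ln n)^\beta$ with $\beta\neq0$ is sharp. It does not show that the constant in front converges. For random $k$-SAT, the analogous gap was the satisfiability conjecture. It was proved for large $k$ in~\cite{DSS} and for all $k$ by Carenini~\cite{Car} (see also~\cite{OA1}), and the constant for $3$-SAT is computable~\cite{OA2}. First order definability forces the exponent of a threshold to converge. Does it do the same for the constant? Does monotonicity restore the convergence law?

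We answer both questions in the negative at every rational $\alpha\in(0,1)$, with sentences in which adjacency is never negated. We also show that the thresholds of such sentences can follow an arbitrary computation. To our knowledge, no increasing first order property with an oscillating sharp threshold was known before.

The results are stated in Section~\ref{new}. Section~\ref{small} collects the facts on small subgraphs that we need, and Section~\ref{proofs} contains the proofs.

\section{New results}
\label{new}

A formula is {\it positive} if it is built from $x\sim y$, $x=y$ and $x\neq y$ by means of $\wedge,\vee,\exists,\forall$. Every positive sentence is increasing. Not every increasing sentence is equivalent on finite graphs to a positive one~\cite{Kup}, so positive counterexamples are the stronger kind.

Fix a rational $\alpha\in(0,1)$. Write $\alpha=v/e$ with integers $v,e$ such that $\min\{v,e-v\}\geq8$, and put
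$$
 q=q(n)=n^{-\alpha}(\ln n)^{1/(4e)}.
$$
The fraction need not be reduced, so the power of the logarithm can be made arbitrarily small.

\begin{theorem}
There is a positive sentence $\varphi$ which has a sharp threshold and satisfies
$$
 0<\liminf_{n\to\infty}\frac{p_\varphi(n)}{q(n)}<1<\limsup_{n\to\infty}\frac{p_\varphi(n)}{q(n)}<\infty.
$$
In particular, ${\sf P}(G(n,q)\models\varphi)$ has lower limit $0$ and upper limit $1$.
\label{main}
\end{theorem}

Thus the convergence law fails for increasing sentences. Moreover, this sharp threshold is not asymptotic to any logarithmico-exponential function, since the ratio of two positive functions of that kind has a finite or infinite limit~\cite{Hardy}.

The oscillation can be programmed. Let $\mathcal M$ be a deterministic Turing machine with a marked state, started at the left end of a blank one-way infinite tape. We assume that the head never leaves the tape and that a halting state repeats forever. Let $A(\mathcal M)$ be the set of integers $a\geq1$ such that $\mathcal M$ is in the marked state after $a-1$ steps.

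\begin{theorem}
From $\mathcal M$ one can compute a positive sentence $\varphi$ and rationals $c,\eta>0$ such that the following holds whenever $(1-\eta)q\leq p\leq(1+\eta)q$.
\begin{enumerate}
\item ${\sf P}(G(n,p)\models\varphi)\to1$ along the numbers $n=\lceil\exp(c\,16^{a^2})\rceil$, $a\in A(\mathcal M)$.
\item ${\sf P}(G(n,p)\models\varphi)\to0$ along the numbers $n$ such that $\ln n\notin[\frac c2\,16^{a^2},\,2c\,16^{a^2}]$ for all $a\in A(\mathcal M)$.
\end{enumerate}
\label{machines}
\end{theorem}

\begin{corol}
Each of the following questions about a positive sentence $\varphi$ is undecidable: whether ${\sf P}(G(n,q)\models\varphi)$ converges; whether it tends to $0$; whether $\liminf p_\varphi/q<1$.
\label{undec}
\end{corol}

The proofs replace negation by two large deviation bounds. A universal quantifier can find a vertex that lacks extensions over all tuples of a given set, but only if the set is small. This lets a positive formula say that a set is large. An existential quantifier can find vertices that encode a given relation, but only if the relation has few tuples. We balance the two bounds so that a relation large enough to be total must be almost a function. A positive sentence can then test that this function is almost the addition of a vector space over $\mathbb F_2$. The test can be passed only when a certain quantity of order $(\ln n)^{1/4}$ is close to a power of two.

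The idea of interpreting arithmetic on a small definable set is due to Shelah and Spencer~\cite{SS}. The sentences of~\cite{Zh} also compare the size of a definable set with an extension property. Our algebraic tests adapt the linearity testing and self-correction of Blum, Luby and Rubinfeld~\cite{BLR}, as used in probabilistically checkable proofs~\cite{ALMSS}. Lemma~\ref{group} is a variant of known stability arguments for almost associative operations (see~\cite{Spot,GL}).

\section{Small subgraphs in the random graph}
\label{small}

We use two known theorems. An {\it embedding} is an injective map that sends edges to edges.

\begin{theorem}[\cite{Sp_count}]
Let $H$ be a graph with $r$ edges, an independent set of roots, and $s$ other vertices. Suppose that every non-empty set $D$ of non-roots spans, together with the roots, fewer than $|D|/\alpha$ edges. If $p=n^{-\alpha+o(1)}$, then a.a.s. every injective placement of the roots extends to $(1+o(1))n^sp^r$ embeddings of $H$ in $G(n,p)$, uniformly over the placements.
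\label{spencer}
\end{theorem}

\begin{theorem}[\cite{Fr}]
For all $\tau,M>0$ there is $b>1$ with the following property. Let $P(p)$ be the probability of an increasing graph property in $G(n,p)$. If $\tau<P(p)<1-\tau$ and $pP'(p)\leq M$, then $n^{-r}/b\leq p\leq bn^{-r}$ for some rational $r$ with denominator at most $b$.
\label{friedgut}
\end{theorem}

All our sentences are built from one graph $F$. Take a cycle $C=c_1\ldots c_v$, put $\sigma=(e-v)/v$, and attach $\lfloor i\sigma\rfloor-\lfloor(i-1)\sigma\rfloor$ pendant vertices to $c_i$. The resulting graph $F$ has $e$ edges, and its $e-v$ pendant vertices are its roots. At least eight vertices of $C$ carry a root. So we can name the roots $x,y_1,\ldots,y_4,b_1,\ldots,b_h$, where $h=e-v-5$, in such a way that $x,y_1,\ldots,y_4,b_1,b_2,b_3$ are attached to eight different vertices. Let $t$ be the neighbor of $x$.

An arc of $j<v$ consecutive vertices of $C$ spans $j-1$ edges and carries fewer than $j\sigma+1$ roots. Hence every non-empty proper subset $D$ of $C$ spans, together with the roots, fewer than $|D|/\alpha$ edges. Let $e_F(D)$ be the number of edges of $F$ that meet $D$, and put $f(D)=|D|-\alpha e_F(D)$. Passing to complements and using $ef(D)\in\mathbb Z$, we get
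\begin{equation}
 f(\varnothing)=f(C)=0,\qquad f(D)\leq-1/e\quad\text{for all other }D\subset C.
\label{balanced}
\end{equation}

Let $\Gamma$ be a graph, $\bar b$ an $h$-tuple and $T$ a $4$-tuple of vertices. A {\it $T$-copy} is an embedding of $F-x$ in $\Gamma$ that sends $(y_1,\ldots,y_4)$ to $T$ and $(b_1,\ldots,b_h)$ to $\bar b$. Its {\it tip} is the image of $t$. Define
$$
 W_\Gamma(T)=\{\text{tips of $T$-copies in }\Gamma\},\qquad
 N_\Gamma(a,T)=\{y\in W_{\Gamma-a}(T):\ y\sim a\}.
$$
We omit $\bar b$ from the notation and call $T$ {\it proper} if the entries of $(T,\bar b)$ are distinct. The set $N_\Gamma(a,T)$ never contains $a$ or an entry of $(T,\bar b)$, and it is empty unless all these vertices are distinct. Membership in it is expressed by an existential positive formula.

\begin{lemma}
Let $G=G(n,p)$, $p=n^{-\alpha+o(1)}$, $\mu=n^vp^e$ and $0<\eps\leq1/e$. Let $\mathcal X$ be a fixed family of $n^{O(1)}$ subsets of $V_n$, each of size at most $n^{1-\eps}$. A.a.s., for all $\bar b$, all proper $T\neq T'$ and all $X\in\mathcal X$ disjoint from $T$ and $\bar b$,
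$$
 |W_{G-X}(T)|=(1+o(1))\mu/p,
$$
$$
 |W_G(T)\setminus W_{G-X}(T)|\leq n^{\alpha-\eps/2},\qquad
 |W_G(T)\cap W_G(T')|\leq n^{\alpha-\eps/2}.
$$
\label{tips}
\end{lemma}

{\it Proof.} We use a standard moment bound (cf.~\cite{JOR}). Let $H$ be a fixed graph whose roots have been placed, and confine each non-root $u$ to a given set of at most $n^{\gamma_u}$ vertices. Let $\chi$ be the maximum of $\sum_{u\in D}\gamma_u-\alpha e_H(D)$ over all sets $D$ of non-roots. Then the number $Z$ of embeddings satisfies ${\sf E}Z^k\leq n^{k\chi+o(1)}$ for each fixed $k$. Indeed, choose $k$ embeddings one after another. If $D$ is the set of non-roots that the current embedding sends to new vertices, then the other non-roots have $O(1)$ positions, and all edges meeting $D$ are new. By Markov's inequality, $Z\leq n^{\chi+\eps/3}$ with probability $1-n^{-\omega(1)}$.

First take $H=F-x$, with one vertex $u\in C$ confined to $X$. The expression to be maximized is $f(D)+\alpha I(t\in D)-\eps I(u\in D)$. By~(\ref{balanced}), it is at most $\alpha-\eps$. So a.a.s. only $O(n^{\alpha-2\eps/3})$ $T$-copies have a cycle that meets $X$. The same applies with $T'$ in place of $X$.

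Next consider a $T$-copy $g$ and a different $T'$-copy $g'$ with the same tip, where $T'=T$ is now allowed. Assume that both cycles avoid $T\cup T'$. Let $H$ be the union of the two copies, rooted at $T\cup T'\cup\bar b$. It has $O(1)$ possible shapes. Split a set $D$ of non-roots into $D_1=D\cap g(C)$ and $D_2=D\setminus D_1$. Counting the edges of $g$ at $D_1$ and those of $g'$ at $D_2$, we get
$$
 |D|-\alpha e_H(D)\leq f(g^{-1}D_1)+\alpha I(g(t)\in D_1)+f(g'^{-1}D_2).
$$
Since $D_2$ misses the tip, the right side is at most $\alpha-1/e$ unless $D=g(C)$.

If $D=g(C)$ and some edge of $g'$ that is not an edge of $g$ meets $D$, then the left side is at most $0$. Suppose there is no such edge. Following the cycle of $g'$ from the tip, we see that it coincides with the cycle of $g$. So the two copies have the same edges, and $g^{-1}g'$ is an automorphism of $F-x$ that fixes every $b_i$. It fixes three vertices of $C$, hence all of $C$, hence every $y_i$. This contradicts $g\neq g'$. Therefore $\chi\leq\alpha-\eps$, and a.a.s. there are only $O(n^{\alpha-2\eps/3})$ such pairs.

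These estimates give the last two bounds of the lemma. By Theorem~\ref{spencer}, the number of $T$-copies is $(1+o(1))\mu/p=n^{\alpha+o(1)}$. All but a negligible part of them avoid $X$ and share their tip with no other $T$-copy. This gives the first bound.\hfill$\Box$

\section{Proofs}
\label{proofs}

We first fix the parameters. Let $0<\eps\leq\min\{1/100,1/e\}$ be rational, and let $\theta$ be an integer with $\ln\theta\geq2/\eps$ and $\theta\geq(h+12)/\eps$. Define the constants
$$
 K=\theta^3,\qquad J=\lceil(1+20\eps)\theta^4\ln\theta\rceil,\qquad \ell=\lceil4(h+6)/\eps\rceil.
$$
Put $L=\ln n$, $G=G(n,p)$ and $N=N_G$. We assume that $\lambda=(p/q)^e$ lies in $[1/8,27]$, and set
$$
 \mu=n^vp^e=\lambda L^{1/4},\qquad m=\theta L^{1/4},\qquad \kappa=(KL/\mu)^{1/3}=\lambda^{-1/3}m.
$$

Fix disjoint sets $X_1,\ldots,X_{\lceil L\rceil}$ of size $\lfloor n^{1-\eps}\rfloor$. We apply Lemma~\ref{tips} to these sets and to all sets of at most $J+K+4$ vertices. Whenever we reveal a part of $G$, we assume that the sets determined by this part obey the bounds of that lemma. This excludes a single event of probability $o(1)$, common to all the union bounds below.

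A binomial variable $\xi$ with success probability $p$, mean $\nu$ and at least $k$ trials satisfies
\begin{equation}
 {\sf P}(\xi\geq k)\leq(3\nu/k)^k,\qquad {\sf P}(\xi=k)\geq(\nu/k)^k\exp(-2\nu).
\label{binom}
\end{equation}
We shall use the following three facts.

\begin{itemize}
\item[{\sf P1)}] A.a.s. $|N(a,T)|\leq L$ for all $a,T,\bar b$. This follows from~(\ref{binom}) after revealing $G-a$.

\item[{\sf P2)}] If a set $E$ is determined by $G-a$ and $|E|\leq n^{\alpha-\eps/3}$, then $a$ has at least $j$ neighbors in $E$ with probability at most $(p|E|)^j\leq n^{-\eps j/4}$. For $j\geq\ln L$, this is $n^{-\omega(1)}$.

\item[{\sf P3)}] Let $X$ be one of the above sets, disjoint from $\bar b$. Let $\mathcal T$ be a family of $L^{O(1)}$ proper tuples that avoid $X$. Let $W^\circ(T)$ be the part of $W_{G-X}(T)$ that lies in no $W_{G-X}(T')$ with $T'\in\mathcal T\setminus\{T\}$. For $a\in X$, let $\xi(a,T)$ be the number of neighbors of $a$ in $W^\circ(T)$. Then $\xi(a,T)\leq|N(a,T)|$. Given $G-X$, the variables $\xi(a,T)$ are independent and binomial, with means $(1+o(1))\mu$.
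\end{itemize}

\subsection{Proof of Theorem~\ref{main}}

Sections~\ref{count} and~\ref{relations} reduce the problem to a deterministic one. We solve that problem in Section~\ref{groups} and finish the proof in Section~\ref{finish}.

\subsubsection{Counting without negation}
\label{count}

We call a set $Y\subseteq N(a,T)$ {\it large over $(a,T)$} if
\begin{equation}
 \forall x_1\ldots\forall x_K\ \exists y_1,y_2,y_3\in Y\ \bigwedge_{i=1}^K\Big[x_i\in\{a\}\cup T\cup\bar b\ \vee\ |N(x_i,(y_1,y_2,y_3,a))|\geq\ell\Big].
\label{large}
\end{equation}
If $Y$ is defined by a positive formula, then~(\ref{large}) is a positive formula.

\begin{lemma}
A.a.s., for all $\bar b,a,T$ and all $Y\subseteq N(a,T)$, the set $Y$ is large over $(a,T)$ if $|Y|\geq(1+\eps)\kappa$, and is not large if $|Y|\leq(1-\eps)\kappa$.
\label{counting}
\end{lemma}

{\it Proof.} Let $X=X_j$, and consider a family of at most $(1-2\eps)L/\mu$ proper tuples $T'$ such that $X$ avoids these tuples and $\bar b$. Reveal $G-X$. The union of the sets $W_{G-X}(T')$ has at most $(1-2\eps+o(1))L/p$ vertices. The vertices of $X$ have no neighbor in this union independently, each with probability at least $n^{-1+2\eps-o(1)}$. So such a vertex exists with probability at least $1-\exp(-n^{\eps-o(1)})$. There are $\exp(O(L^2))$ choices of $j$, $\bar b$ and the family, so a.a.s. it exists for all of them.

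By {\sf P2)}, a.a.s. every $x\in X_j$ has fewer than $\ell$ neighbors in $W_{G-x}(T')\setminus W_{G-X_j}(T')$, for all $j$ and all $T',\bar b$ avoiding $X_j$. Indeed, there are at most $n^{h+5}$ choices, and each fails with probability at most $n^{-h-6}$.

Now let $|Y|\leq(1-\eps)\kappa$. Some $X_j$ avoids $Y$, $a$, $T$ and $\bar b$. Divide the proper tuples $(y_1,y_2,y_3,a)$ with $y_1,y_2,y_3\in Y$ into $K$ families, each of size at most
$$
 (1-\eps)^3\kappa^3/K+1\leq(1-2\eps)L/\mu.
$$
For the $i$-th family, choose $x_i\in X_j$ as in the first paragraph. By the second paragraph, $|N(x_i,T')|<\ell$ for every $T'$ in this family. So $x_1,\ldots,x_K$ refute~(\ref{large}).

Conversely, suppose that $|Y|\geq(1+\eps)\kappa$ and that $x_1,\ldots,x_K$ refute~(\ref{large}). Let $X$ consist of the $x_i$ outside $\{a\}\cup T\cup\bar b$. Apply {\sf P2)} to $W_{G-a}(T)\setminus W_{G-X-a}(T)$. It shows that a.a.s., for all choices of the parameters, $N(a,T)\setminus N_{G-X}(a,T)$ has fewer than $\ln L$ elements. So $N_{G-X}(a,T)$ has a subset $Y'\subseteq Y$ of size $k=\lceil(1+\eps)\kappa-\ln L\rceil$. To each proper tuple $T'=(y_1,y_2,y_3,a)$ with $y_1,y_2,y_3\in Y'$ we can assign a vertex $x\in X$ with $|N(x,T')|<\ell$.

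Fix $X,a,T,\bar b$ and reveal $G-X$. By {\sf P1)}, there are at most $L^kK^{k^3}=n^{o(1)}$ choices of $Y'$ and the assignment. We have ${\sf P}(\xi(x,T')<\ell)=\exp(-(1+o(1))\mu)$. By {\sf P3)}, each choice therefore works with probability at most
$$
 \exp(-(1+o(1))k^3\mu)\leq n^{-(1+3\eps)K+o(1)}.
$$
There are $O(n^{K+h+5})$ choices of $X,a,T,\bar b$, and $3\eps K>h+5$. The union bound completes the proof.\hfill$\Box$

\subsubsection{Relations of limited size}
\label{relations}

Consider finitely many relation symbols $H$ of arity $4$. A {\it counting formula} is built from atomic formulae $H(y_1,y_2,y_3,y_4)$ and $y=y'$ by means of $\wedge,\vee,\exists$ and an additional quantifier ${\sf Q}$. It {\it holds with threshold $k$} in a finite structure if it is true when ${\sf Q}y$ is read as ``for at least $k$ elements $y$''. Lowering the threshold preserves truth.

\begin{lemma}
From a counting sentence $\Theta$ and $\eps$, one can compute a positive sentence $\varphi$ such that a.a.s. the following holds.
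\begin{itemize}
\item[a)] Suppose that $\lambda\geq1-\eps$ and that $\Theta$ holds with threshold $(1+\eps)\kappa$ in a structure with at most $2m$ elements, each of whose relations has at most $(1+10\eps)m^3$ tuples. Then $G\models\varphi$.
\item[b)] Suppose that $\lambda\leq1+\eps$ and $G\models\varphi$. Then $\Theta$ holds with threshold $(1-\eps)\kappa$ in a finite structure, each of whose relations has at most $(1+30\eps)m^3$ tuples.
\end{itemize}
\label{transfer}
\end{lemma}

{\it Proof.} The sentence $\varphi$ begins with existential quantifiers over the following pairwise distinct vertices: $\bar b$, a vertex $a_0$, a $4$-tuple $T_0$, six vertices $z_{ij}$ with $1\leq j<i\leq4$, and a set $X_H$ of $J$ vertices for each symbol $H$. Let $G'=G-\bigcup_HX_H$, and let $S$ be the set $N_{G'}(a_0,T_0)$ with the vertices $z_{ij}$ removed.

For $T=(y_1,\ldots,y_4)\in S^4$, form $T^*$ by replacing each repeated entry $y_i$ with $z_{ij}$, where $j<i$ is the least index such that $y_j=y_i$. The map $T\mapsto T^*$ is injective and its values are proper tuples. Interpret $H$ as the set of all $T\in S^4$ such that $N(a,T^*)$ is large over $(a,T^*)$ for some $a\in X_H$.

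The rest of $\varphi$ is $\Theta$ with this interpretation. We restrict $\exists y$ to $S$, and replace ${\sf Q}y\,\psi$ with ``$\{y\in S:\psi\}$ is large over $(a_0,T_0)$''. The resulting sentence is positive.

\medskip
a) Let $X=X_1$. Fix $\bar b,T_0$ and the $z_{ij}$ outside $X$, and reveal $G-X$. Put $k=\lceil(1+2\eps)m\rceil$, so that $k\geq(1+\eps)\kappa$. Let $\mathcal T$ be a family of at most $(1+10\eps)m^3/J+1$ proper tuples avoiding $X$. The means in {\sf P3)} lie between $(1-2\eps)m/\theta$ and $28m/\theta$. By~(\ref{binom}) and $\eps\ln\theta\geq2$,
$$
 {\sf P}(\xi(a,T)\geq k)\geq(2\theta)^{-k}\exp(-56m/\theta)\geq\exp(-(1+3\eps)m\ln\theta).
$$
Call $a\in X$ {\it suitable} for $\mathcal T$ if $\xi(a,T)\geq k$ for all $T\in\mathcal T$. Since $m^4=\theta^4L$, the vertices of $X$ are suitable independently, each with probability at least
$$
 \exp\Big(-\frac{(1+10\eps)(1+3\eps)}{1+20\eps}L-O(m)\Big)\geq n^{-1+2\eps}.
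$$
By the Chernoff bound and a union bound over $\exp(O(L^2))$ families, a.a.s. every such family has at least $n^\eps/4$ suitable vertices.

Each vertex of $X$ has at least $3m$ neighbors in $W_{G-X}(T_0)$ with probability $n^{-o(1)}$. So a.a.s. some $a_0\in X$ does. Identify the elements of the given structure with some of these neighbors, other than the $z_{ij}$. For each relation $H$ of the structure, divide the tuples $T^*$, $T\in H$, into $J$ families as above. Choose a suitable vertex for each family, keeping all chosen vertices distinct from each other and from $a_0$. These vertices form the sets $X_H$.

Now $S$ contains the elements of the structure. By Lemma~\ref{counting}, each interpreted relation contains the corresponding given relation. Induction on the subformulae of $\Theta$, again using Lemma~\ref{counting}, gives $G\models\varphi$.

\medskip
b) By Lemma~\ref{counting} and induction on subformulae, $\Theta$ holds with threshold $(1-\eps)\kappa$ in the interpreted structure on $S$. It remains to bound the size of each relation $H$, for all choices of the outer variables.

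Fix $X=X_H$, $\bar b$, $a_0$, $T_0$ and the $z_{ij}$, and reveal $G-X$. Let $\mathcal T$ consist of all proper tuples with entries in $N_{G-X}(a_0,T_0)\cup\{z_{ij}\}$. By {\sf P1)}, $|\mathcal T|\leq(L+6)^4$. If $T\in H$, then $T^*\in\mathcal T$, and some $a\in X$ satisfies $|N(a,T^*)|\geq(1-\eps)\kappa\geq(1-2\eps)m$.

The set $\bigcup_{T\in\mathcal T}(W_{G-a}(T)\setminus W^\circ(T))$ is determined by $G-a$. By Lemma~\ref{tips}, it has at most $n^{\alpha-\eps/3}$ elements. So, by {\sf P2)}, a.a.s. $|N(a,T)|\leq\xi(a,T)+\ln L$ for all choices of the parameters. Hence each tuple of $H$ gives a different pair $(a,T)\in X\times\mathcal T$ with $\xi(a,T)\geq(1-3\eps)m$. By~(\ref{binom}), this inequality has probability at most
$$
 (4/\theta)^{(1-3\eps)m}\leq\exp(-(1-4\eps)m\ln\theta).
$$
By {\sf P3)}, the probability that it holds for $D=\lceil(1+30\eps)m^3\rceil$ pairs is at most
$$
 (J|\mathcal T|)^D\exp(-(1-4\eps)Dm\ln\theta)\leq n^{-(1+24\eps)\theta^4\ln\theta+o(1)}.
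$$
We fixed $J+h+11<(1+24\eps)\theta^4\ln\theta$ vertices, so the union bound applies.\hfill$\Box$

\medskip
We say that a counting sentence $\Theta$ {\it recognizes} a set $\mathcal D$ of positive integers {\it with tolerance} $\delta>0$ if the following two conditions hold.
\begin{itemize}
\item[{\sf R1)}] For each $d\in\mathcal D$, the sentence $\Theta$ holds with threshold $2^d$ in a structure with $2^d$ elements whose relations have $8^d$ tuples each.
\item[{\sf R2)}] If $\Theta$ holds with threshold $k\geq2$ in a finite structure whose relations have at most $(1+\delta)k^3$ tuples each, then $|2^d/k-1|\leq1/20$ for some $d\in\mathcal D$.
\end{itemize}

\begin{lemma}
Let $\Theta$ recognize $\mathcal D$ with rational tolerance $\delta$. Put
$$
 \eps=\min\{1/100,\,1/e,\,\delta/40\},\qquad \eta=\eps/(2e),\qquad c=((1+3\eps)\theta)^{-4},
$$
and take $\varphi$ from Lemma~\ref{transfer}. Let $(1-\eta)q\leq p\leq(1+\eta)q$. Then $\varphi$ is a.a.s. true along $n=\lceil\exp(c\,16^d)\rceil$, $d\in\mathcal D$. It is a.a.s. false along the $n$ such that $L\notin[\frac c2\,16^d,2c\,16^d]$ for all $d\in\mathcal D$.
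\label{recognize}
\end{lemma}

{\it Proof.} We have $|\lambda-1|\leq\eps$. If $n=\lceil\exp(c\,16^d)\rceil$, then $2^d=(1+3\eps+o(1))m$. Hence $(1+\eps)\kappa\leq2^d\leq2m$ and $8^d\leq(1+10\eps)m^3$ for large $d$. The first claim follows from {\sf R1)} and Lemma~\ref{transfer}a).

For the second claim, put $k=(1-2\eps)m$. Then $k\leq(1-\eps)\kappa$ and $(1+30\eps)m^3\leq(1+\delta)k^3$. By Lemma~\ref{transfer}b) and {\sf R2)}, a.a.s. the truth of $\varphi$ implies $0.93\leq2^d/m\leq1.05$ for some $d\in\mathcal D$. For this $d$, the ratio $c\,16^d/L=(2^d/m)^4(1+3\eps)^{-4}$ lies in $[1/2,2]$.\hfill$\Box$

\subsubsection{Approximate addition tables}
\label{groups}

\begin{lemma}
Let $|\Omega|=M$, and let $R\subseteq\Omega^3$ be invariant under permutations of the coordinates, with $|R|\leq(1+\delta)M^2$. Suppose that for all but $3\delta M^3$ triples $(x,y,z)$ there are $u_1,u_2,u_3$ such that
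\begin{equation}
 (x,y,u_1),\ (y,z,u_2),\ (x,z,u_3),\ (u_1,u_2,u_3)\in R.
\label{pasch}
\end{equation}
If $\delta>0$ is below an absolute constant, then there are a space $V=\mathbb F_2^d$, a set $\Omega_0\subseteq\Omega$ and an injection $\pi:\Omega_0\to V$ with the following properties. First, $|\Omega_0|\geq(1-O(\sqrt\delta))\max\{M,|V|\}$. Second, for all but $O(\sqrt\delta)M^2$ pairs $(x,y)$ there is exactly one $z$ with $(x,y,z)\in R$, the elements $x,y,z$ lie in $\Omega_0$, and $\pi(z)=\pi(x)+\pi(y)$.
\label{group}
\end{lemma}

{\it Proof.} All but $3\delta M^2$ pairs extend to a triple of $R$. By the bound on $|R|$, only $O(\delta)M^2$ triples of $R$ contain a pair with more than one extension. Write $x\circ y=z$ for each of the other triples $(x,y,z)\in R$. This commutative operation is defined on all but $O(\delta)M^2$ pairs. It satisfies $x\circ(x\circ y)=y$, and so it is cancellative. The map $(x,y,z)\mapsto(x\circ y,y\circ z,y)$ is injective where defined. Hence, for all but $O(\delta)M^3$ triples, both sides of
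\begin{equation}
 (x\circ y)\circ(y\circ z)=x\circ z
\label{identity}
\end{equation}
are defined, and they are equal by~(\ref{pasch}).

Let $\sigma_x$ be the involution of $\Omega$ that sends $y$ to $x\circ y$ if this is defined, and fixes $y$ otherwise. Let $\rho$ be the normalized Hamming distance between permutations. It is invariant under multiplication on either side. Put $\gamma=1/100$.

Call $x$ {\it regular} if $x\circ y$ is undefined for at most $\gamma M$ elements $y$. By cancellation, $\rho(\sigma_x,\sigma_{x'})\geq1-2\gamma$ for distinct regular $x,x'$. Call $(x,y)$ {\it good} if $x\circ y$ is defined, $x,y,x\circ y$ are regular, and $\rho(\sigma_{x\circ y},\sigma_x\sigma_y)\leq\gamma$. By~(\ref{identity}) and Markov's inequality, all but $O(\delta)M^2$ pairs are good. Let $\Omega_0$ consist of the $x$ such that $(x,y)$ is good for at least $(1-\sqrt\delta)M$ elements $y$. Then $|\Omega_0|\geq(1-O(\sqrt\delta))M$.

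Let $\Gamma=\{\sigma_x\sigma_y:x,y\in\Omega_0\}$, and fix one such representation for each $g\in\Gamma$. For $g=\sigma_x\sigma_y$, define $\hat g(z)=x\circ(y\circ z)$ whenever $(y,z)$ and $(x,y\circ z)$ are good. The map $\hat g$ is injective, is defined on at least $(1-2\sqrt\delta)M$ points, has regular values, and satisfies
$$
 \rho(g\sigma_z,\sigma_{\hat g(z)})\leq2\gamma.
$$
Let $g,g'\in\Gamma$, and take any $z$ in both domains. Then $\rho(g,g')\leq4\gamma$ if $\hat g(z)=\hat g'(z)$, and $\rho(g,g')\geq1-6\gamma$ otherwise. So $\rho\leq4\gamma$ is an equivalence relation on $\Gamma$. Let $V$ be the set of its classes. The maps $\hat g$ of inequivalent elements have disjoint graphs in $\Omega^2$, and so $|V|\leq M/(1-2\sqrt\delta)$.

Given $g,g'\in\Gamma$, choose $z\in\Omega_0$ such that $z'=\hat g(\hat g'(z))$ is defined and lies in $\Omega_0$. This is possible because the maps are injective. Then $\rho(gg',\sigma_{z'}\sigma_z)\leq4\gamma$, so $gg'$ is within $4\gamma$ of $\Gamma$.

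For a permutation $w$ within $0.3$ of $\Gamma$, let $[w]$ be the unique class within $0.3$ of $w$. Define $[g][g']=[gg']$. Changing the representatives moves $gg'$ by at most $8\gamma$, so this is well defined. Both bracketings of $[g][g'][g'']$ equal $[gg'g'']$. Finally, $\Gamma$ contains the identity and is closed under inverses. Thus $V$ is a group.

For $x\in\Omega_0$, choose a good pair $(x,y)$ with $y,x\circ y\in\Omega_0$. Then $\sigma_x$ is within $\gamma$ of $\sigma_{x\circ y}\sigma_y\in\Gamma$, and we put $\pi(x)=[\sigma_x]$. The map $\pi$ is injective, since $6\gamma<1-2\gamma$. It satisfies $\pi(x)\pi(y)=[\sigma_x\sigma_y]$. Hence $\pi(x)^2=1$, and $\pi(x\circ y)=\pi(x)\pi(y)$ for good pairs with $x,y,x\circ y\in\Omega_0$.

It follows that more than $3/4$ of the elements of $V$ satisfy $g^2=1$. For such a $g$, more than half of the $g'$ satisfy $g'^2=(gg')^2=1$ and so commute with $g$. Hence $g$ is central, and $V$ is abelian. The solutions of $g^2=1$ then form a subgroup of index less than $2$. Therefore $V\cong\mathbb F_2^d$.\hfill$\Box$

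\subsubsection{The oscillating sentence}
\label{finish}

Take two relation symbols $H_1,H_2$ and define
$$
 \Omega(x)={\sf Q}y\,{\sf Q}z\,\exists u\ H_1(x,y,z,u),\qquad
 \forall^*x\,\psi={\sf Q}x\,(\Omega(x)\wedge\psi).
$$
Let $\Add(x,y,z)$ say that $x,y,z\in\Omega$ and that ${\sf Q}u\,H_2(x',y',z',u)$ holds for all six orderings $(x',y',z')$ of $x,y,z$. Let $\Theta_0$ be the sentence
$$
 \forall^*x\,\forall^*y\,\forall^*z\ \exists u_1\exists u_2\exists u_3\ [\Add(x,y,u_1)\wedge\Add(y,z,u_2)\wedge\Add(x,z,u_3)\wedge\Add(u_1,u_2,u_3)].
$$

We claim that $\Theta_0$ recognizes the set of all positive integers with some tolerance $\delta>0$. For {\sf R1)}, take the space $\mathbb F_2^d$ with
\begin{equation}
 H_1=\{(x,y,z,x)\},\qquad H_2=\{(x,y,x+y,u)\}.
\label{model}
\end{equation}
For {\sf R2)}, suppose that $\Theta_0$ holds with threshold $k$ and that $|H_1|,|H_2|\leq(1+\delta)k^3$. Each element of $\Omega$ accounts for at least $k^2$ tuples of $H_1$. Each triple of $\Add$ accounts for at least $k$ tuples of $H_2$. Therefore
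\begin{equation}
 k\leq|\Omega|\leq(1+\delta)k,\qquad |\Add|\leq(1+\delta)|\Omega|^2.
\label{sizes}
\end{equation}
In particular, a true sentence $\forall^*x_1\ldots\forall^*x_r\,\psi$ implies that $\psi$ holds on at least $k^r\geq(1-r\delta)|\Omega|^r$ tuples of $\Omega^r$. So Lemma~\ref{group} applies to $R=\Add$ and gives $2^d=(1+O(\sqrt\delta))k$. This proves the claim.

Take $\varphi,c,\eta$ from Lemma~\ref{recognize}. Along $n=\lceil\exp(c\,16^d)\rceil$, the sentence $\varphi$ is a.a.s. true at $p=(1-\eta)q$. Along $n=\lceil\exp(4c\,16^d)\rceil$, it is a.a.s. false at $p=(1+\eta)q$. Hence
$$
 \liminf p_\varphi/q\leq1-\eta,\qquad \limsup p_\varphi/q\geq1+\eta.
$$
By monotonicity, the probability at $p=q$ has upper limit $1$ and lower limit $0$.

Next we determine the order of the threshold for all $n$. If $\lambda=27$, then $\kappa=m/3$. Choose $d$ with $m/2\leq2^d\leq m$. By~(\ref{model}) and Lemma~\ref{transfer}a), $\varphi$ is a.a.s. true. If $\lambda=1/8$, then $\kappa=2m$. The truth of $\Theta_0$ with threshold $(1-\eps)\kappa$ requires $|H_1|\geq8(1-\eps)^3m^3>(1+30\eps)m^3$. By Lemma~\ref{transfer}b), $\varphi$ is a.a.s. false. Thus $p_\varphi=\Theta(q)$.

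Finally, suppose that the threshold is not sharp. By the mean value theorem, the hypotheses of Theorem~\ref{friedgut} then hold for infinitely many $n$, with constants independent of $n$, at some $p=\Theta(q)$. But $q$ is not within a constant factor of $n^{-r}$ for rationals $r$ of bounded denominator when $n$ is large. This contradiction proves Theorem~\ref{main}.\hfill$\Box$

\subsection{Proof of Theorem~\ref{machines}}

By Lemma~\ref{recognize}, it suffices to compute a counting sentence that recognizes $\{a^2:a\in A(\mathcal M)\}$, together with its tolerance. We first show how to test identities in additional operations on $V$, and then encode the computation by identities.

\subsubsection{Testing identities}

An {\it algebra} is a space $V=\mathbb F_2^d$ with finitely many binary operations $B$, each affine in each argument separately. {\it Terms} are built from variables by $+$ and these operations. A {\it clause} is a disjunction $\tau_1=0\vee\ldots\vee\tau_j=0$, where the $\tau_i$ are terms.

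We use the linearity test of~\cite{BLR}. Let $g$ be a map between finite $\mathbb F_2$-spaces such that $g(x)+g(y)=g(x+y)$ fails with probability $\beta<1/6$. Then $g$ differs from some linear map on at most a $2\beta$ fraction of the points. Applying this to $g(x+z)+g(z)$ for a suitable $z$ gives the following affine version.

\begin{itemize}
\item[{\sf A)}] If $g(x_1)+g(x_2)+g(x_3)=g(x_1+x_2+x_3)$ fails with probability $\beta$, then $g$ differs from some affine map on at most a $6\beta$ fraction of the points.
\end{itemize}

\begin{lemma}
From a finite set $\Sigma$ of clauses and a rational $\zeta>0$, one can compute a counting sentence $\Theta$ and a rational $\delta>0$ with the following properties.
\begin{itemize}
\item[a)] If an algebra $V$ satisfies $\Sigma$ for all values of the variables, then $\Theta$ holds with threshold $|V|$ in a structure on $V$ whose relations have $|V|^3$ tuples each.
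\item[b)] If $\Theta$ holds with threshold $k\geq2$ in a finite structure whose relations have at most $(1+\delta)k^3$ tuples each, then there is an algebra $V$ with $\big||V|/k-1\big|\leq\zeta$ in which every clause of $\Sigma$ fails on at most a $\zeta$ fraction of the assignments.
\end{itemize}
\label{tests}
\end{lemma}

{\it Proof.} Keep the notation of Section~\ref{finish}, and add a symbol $H_B$ for each operation $B$. Let $\Op_B(x,y,u,z)$ say that $x,y,u,z\in\Omega$ and $H_B(x,y,u,z)$. Its intended meaning is $z=u+B(x,y)$.

A {\it program} is a sequence of instructions $z:=x+y$ and $z:=u+B(x,y)$ whose arguments are inputs or earlier results. It is {\it uniform} if, for independent uniform inputs and arbitrary functions $B:V^2\to V$, the arguments of each instruction are uniformly distributed on $V^2$ or $V^3$. The {\it test} of a program with a given final condition is the following counting sentence. For $\forall^*$ values of the inputs, there exist values of the other variables that satisfy $\Add$ or $\Op_B$ for each instruction and satisfy the final condition.

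For each term $\tau(\bar x)$ we define a program $P_\tau$. Its inputs are $\bar x$, a {\it mask} $u$, and auxiliary inputs, which are chosen fresh in each call.
\begin{itemize}
\item If $\tau=x_i$, output $x_i+u$.
\item If $\tau=\tau_1+\tau_2$, run $P_{\tau_1}$ with mask $u$, and use its output as the mask of $P_{\tau_2}$.
\item If $\tau=B(\tau_1,\tau_2)$, take new inputs $r_1,r_2,s_1,s_2$. Let $r_3$ be the output of $P_{\tau_1}$ with mask $r_1+r_2$, and let $s_3$ be the output of $P_{\tau_2}$ with mask $s_1+s_2$. Add the nine values $B(r_i,s_j)$ to $u$, one at a time.
\end{itemize}
By induction, the output is $u$ plus a function of the other inputs. Also, each pair $(r_i,s_j)$ is uniform and independent of $u$. It follows inductively that $P_\tau$ is uniform. In an algebra, its output is $u+\tau(\bar x)$, since affine maps preserve sums of three elements.

Let $\Theta$ be the conjunction of $\Theta_0$ and the following sentences, for all operations $B$ and all clauses of $\Sigma$.
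\begin{itemize}
\item[{\sf T1)}] $\forall^*x\forall^*y\forall^*u\,\exists z\ \Op_B(x,y,u,z)$ and $\forall^*x\forall^*y\forall^*z\,\exists u\ \Op_B(x,y,u,z)$.
\item[{\sf T2)}] The test that computes $(u+B(x,y))+s$ and $(u+s)+B(x,y)$ and requires them to be equal.
\item[{\sf T3)}] The test that computes $x_4=(x_1+x_2)+x_3$, adds $B(x_1,y),\ldots,B(x_4,y)$ to an input $u$ one at a time, and requires the result to be $u$. We include the same test with the arguments of $B$ interchanged.
\item[{\sf T4)}] The test that runs $P_{\tau_1},\ldots,P_{\tau_j}$, for the terms of a clause, with separate masks, and requires some output to equal its mask.
\end{itemize}
For a), take~(\ref{model}) and $H_B=\{(x,y,u,u+B(x,y))\}$. Every test then succeeds on all inputs.

We turn to b). Below, ``almost all'' means all but an $O(\sqrt\delta)$ fraction, with a constant computable from $\Sigma$. By~(\ref{sizes}), each test succeeds on almost all inputs. Lemma~\ref{group} gives a space $V$, and we identify $\Omega_0$ with its image in $V$. For almost all $(x,y)\in V^2$, the only $z$ with $\Add(x,y,z)$ is $x+y$.

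We have $|\Op_B|\leq(1+\delta)|\Omega|^3$. So, by {\sf T1)}, almost every tuple of $\Op_B$ is the only one with its coordinates $(x,y,u)$, and also the only one with its coordinates $(x,y,z)$. Hence, for almost all $(x,y,u)\in V^3$, there is exactly one $z$ with $\Op_B(x,y,u,z)$, and it lies in $V$. Denote it by $\Phi(x,y,u)$, and extend $\Phi$ arbitrarily to $V^3$. Uniqueness in the coordinates $(x,y,z)$ shows that the distribution of $\Phi(x,y,u)$ is within $O(\sqrt\delta)$ of uniform in total variation.

Consequently, on almost all inputs, every instruction of {\sf T2)} has a unique result, given by $+$ or by $\Phi$. So $\Phi(x,y,u)+u=\Phi(x,y,u')+u'$ for almost all $x,y,u,u'$. Fixing a suitable $u'$, we obtain a function $\tilde B$ such that
$$
 \Phi(x,y,u)=u+\tilde B(x,y)\quad\text{for almost all }(x,y,u).
$$
Therefore any uniform program in our tests has, on almost all inputs, exactly one run in the structure. This run is the one computed with $+$ and the functions $\tilde B$.

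The programs in {\sf T3)} are uniform, so $\tilde B$ passes the test in {\sf A)} in each argument on almost all inputs. Applying {\sf A)} for each $y$, we obtain affine maps $g_y$ with $\tilde B(x,y)=g_y(x)$ for almost all $(x,y)$. The test in the second argument gives
$$
 (g_{y_1}+g_{y_2}+g_{y_3}+g_{y_1+y_2+y_3})(x)=0
$$
for almost all $x,y_1,y_2,y_3$. A non-zero affine map is non-zero on at least half of the points. So the sum in parentheses is the zero map for almost all $y_1,y_2,y_3$. Now apply {\sf A)} to $y\mapsto g_y$, whose values lie in the space of affine maps. We obtain an operation $B$ that is affine in each argument and agrees with $\tilde B$ on almost all pairs.

These operations make $V$ an algebra, and we may replace each $\tilde B$ with $B$ in the above statement on uniform programs. By {\sf T4)}, every clause holds on almost all assignments. Since $|V|=(1+O(\sqrt\delta))k$, it remains to choose $\delta$ small enough.\hfill$\Box$

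\subsubsection{Encoding a computation}

An identity between terms is a clause. The identities $B(x,y)=B(z,u)$ and $B(x,y)=B(x,z)$ turn an operation into a constant and into a unary affine map, respectively. So we may use constants and unary affine maps freely. We write $0$ for $x+x$. The set $\Sigma$ consists of the following clauses.

First, an operation $\cdot$ and a constant $1$ satisfy
$$
 x\cdot0=0,\quad x\cdot y=y\cdot x,\quad (x\cdot y)\cdot z=x\cdot(y\cdot z),\quad x\cdot x=x,\quad 1\cdot x=x.
$$
Then $V$ is a finite Boolean ring. We identify it with the ring of subsets of a $d$-element set $I$, where $d\geq1$.

Second, $f$ and $g$ are commuting automorphisms of this ring, with symbols for their inverses. This is expressed by identities. So $f(x)=x\circ\sigma$ and $g(x)=x\circ\sigma'$ for commuting permutations $\sigma,\sigma'$ of $I$.

Third, a constant $o$ and a unary map $r$ satisfy
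\begin{equation}
 o\cdot x=0\ \vee\ o\cdot x=o,
\label{atom}
\end{equation}
\begin{equation}
 r\big(x+(1+o)\cdot f(x)\big)=x.
\label{cycle}
\end{equation}
Clause~(\ref{atom}) says that $|o|\leq1$. A map $r$ as in~(\ref{cycle}) exists exactly when the linear map $x\mapsto x+(1+o)\cdot f(x)$ is injective. The kernel of this map consists of the unions of cycles of $\sigma$ that avoid $o$. So these two clauses say that $o$ is a single point and that $\sigma$ is a single cycle. We may therefore assume that
$$
 I=\mathbb Z_d,\qquad o=\{0\},\qquad \sigma(i)=i-1,\qquad \sigma'(i)=i-a\quad\text{for some }1\leq a\leq d.
$$

Further constants are subsets of $\mathbb Z_d$. Consider a Boolean combination of statements of the form $i+j+j'a\in Y$, where $j,j'$ are fixed integers and $Y$ is a constant. The assertion that it holds for all $i\in\mathbb Z_d$ is an identity. We introduce constants $\mathrm{Row},\mathrm{Col},\mathrm{Last},\mathrm{Diag}$ and impose the following conditions, in which arithmetic is modulo $d$:
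\begin{align*}
 i\in\mathrm{Row}&\iff i=0\ \vee\ (i-1\in\mathrm{Row}\ \wedge\ i-a\neq0),\\
 i\in\mathrm{Col}&\iff i=0\ \vee\ (i\notin\mathrm{Row}\ \wedge\ i-a\in\mathrm{Col}),\\
 i\in\mathrm{Last}&\iff(i\in\mathrm{Row}\ \wedge\ i+1-a=0)\ \vee\ (i\notin\mathrm{Row}\ \wedge\ i-a\in\mathrm{Last}),\\
 i\in\mathrm{Diag}&\iff i=0\ \vee\ (i\notin\mathrm{Row}\cup\mathrm{Col}\ \wedge\ i-a-1\in\mathrm{Diag}),\\
 i=0&\ \Longrightarrow\ i-1\in\mathrm{Last}\cap\mathrm{Diag}.
\end{align*}
By induction on $i=0,\ldots,d-1$, the first four conditions determine the four sets. We have $\mathrm{Row}=\{0,\ldots,a-1\}$. The sets $\mathrm{Col}$ and $\mathrm{Last}$ consist of the numbers in $[0,d)$ congruent to $0$ and to $-1$ modulo $a$. The set $\mathrm{Diag}$ consists of the numbers $j(a+1)<d$ with $0\leq j<a$. The fifth condition then says that $d-1=(a-1)(a+1)$, that is, $d=a^2$.

Regard $i=ja+s$, where $0\leq j,s<a$, as tape cell $s$ after $j$ steps. Introduce a constant for each possible content of a cell, that is, a tape symbol with or without the head in a given state. We impose four more conditions.
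\begin{itemize}
\item Every $i$ has exactly one content.
\item The set $\mathrm{Row}$ carries the initial configuration.
\item For $i\notin\mathrm{Row}$, the content of $i$ is obtained by the transition rule from the contents of $i-a-1$, $i-a$ and $i-a+1$. The first of these is ignored if $i\in\mathrm{Col}$, and the last is ignored if $i\in\mathrm{Last}$.
\item If $i\in\mathrm{Row}$ and $i-a$ carries the head, then the state is the marked one.
\end{itemize}
During the first $a-1$ steps the head stays in the first $a$ cells. So the first three conditions describe exactly these steps of $\mathcal M$, and the fourth says that $a\in A(\mathcal M)$. We conclude that an algebra of dimension $d\geq1$ satisfying $\Sigma$ exists if and only if $d=a^2$ for some $a\in A(\mathcal M)$.

It remains to pass from approximate to exact satisfaction. Let $\Delta$ bound the number of occurrences of variables in a term of $\Sigma$. In any algebra, the coordinates of such a term are polynomials over $\mathbb F_2$ of degree at most $\Delta$. A non-zero polynomial function of degree at most $\Delta$ is non-zero on at least a $2^{-\Delta}$ fraction of the points. So an identity that fails somewhere fails on at least this fraction of the assignments. The only clause of $\Sigma$ that is not an identity is~(\ref{atom}). In a Boolean ring with $|o|\geq2$, it fails for at least half of all $x$.

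Apply Lemma~\ref{tests} with $\zeta=2^{-\Delta}/20$. The algebra in part b) then satisfies $\Sigma$ exactly. Hence $\Theta$ recognizes $\{a^2:a\in A(\mathcal M)\}$ with tolerance $\delta$. All the constructions are effective, and Lemma~\ref{recognize} completes the proof of Theorem~\ref{machines}.\hfill$\Box$

\subsection{Proof of Corollary~\ref{undec}}

Let the marked state be the halting state, and take $\varphi$ from Theorem~\ref{machines}. If $\mathcal M$ does not halt, then $A(\mathcal M)$ is empty. In this case ${\sf P}(G(n,q)\models\varphi)\to0$ and $\liminf p_\varphi/q\geq1+\eta$. If $\mathcal M$ halts, then $A(\mathcal M)$ is infinite. The probability then tends to $1$ along one subsequence and to $0$ along $n=\lceil\exp(4c\,16^d)\rceil$, and $\liminf p_\varphi/q\leq1-\eta$. So each of the three questions decides the halting problem.\hfill$\Box$

\section{Remaining questions}

The power of the logarithm in $q$ is arbitrarily small but positive, and the oscillation in Theorem~\ref{main} is by a bounded factor. Our results therefore leave two questions open. Does every increasing sentence have a limit probability at $p=n^{-\alpha}$ exactly? Is there an increasing sentence whose threshold is not even within a constant factor of a logarithmico-exponential function?

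\end{document}
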